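\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\makeatletter
\renewcommand{\thesubsection}{\thesection(\@roman\c@subsection)}
\makeatother

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\A}{\mathcal A}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[A short proof of the coproduct theorem for Yangians]
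{A short proof of the coproduct theorem for Yangians of finite and affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Guay, Nakajima and Wendlandt that the Yangian of a finite or affine Kac-Moody algebra admits a coproduct. The essential relation, the commutativity of the coproducts of the degree one Cartan generators, is obtained by applying $\mathfrak{sl}_2$-theory to the lowest term of their commutator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Yangian of a simple Lie algebra was introduced as a Hopf algebra \cite{Dr1}, and much of its interest, beginning with the rational solutions of the Yang-Baxter equation, comes from its coproduct. Its presentation by currents \cite{Dr2} depends only on a Cartan matrix, and so it yields an algebra $Y(\g)$ for every symmetrizable Kac-Moody algebra $\g$. The coproduct is hard to see in this presentation. It has a simple expression on the generators of degree zero and one, but it is far from evident that this expression is compatible with the relations.

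Compatibility was proved by N.~Guay, H.~Nakajima and C.~Wendlandt \cite[Theorem 4.9]{GNW} for $\g$ of finite or affine type other than $A_1$, $A_1^{(1)}$ and $A_2^{(2)}$. The formula in affine type $A$ goes back to \cite{Gu}, and a super analog was obtained in \cite{Ue}. The theorem has since been used for the PBW property of simply laced affine Yangians \cite{GRW}, for parabolic induction of $W$-algebras \cite{KU} and for the construction of $R$-matrices \cite{AGW}.

The purpose of this paper is to give a simpler proof of it (Theorem~\ref{thm:main}). The proof in \cite{GNW} has two difficult steps. The first is to reduce the presentation of $Y(\g)$ to a few relations of low degree. The second is to show that the coproducts $T_i$ of the degree one Cartan generators commute. For the second step, \cite[\S 3]{GNW} constructs analogs of Drinfeld's elements $J(x)$ as infinite sums, extends the reflection automorphisms to them, and transports them to all real roots. The commutator $[T_i,T_j]$ is then evaluated by a calculation with root vectors \cite[\S 4(iv)]{GNW}.

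Our main point is that none of this is needed. The commutator is a sum of components of weight $(-\alpha,\alpha)$, with $\alpha$ in the positive cone of the root lattice. Consider a nonzero component of least height. If $\alpha$ pairs positively with a simple coroot, the corresponding copy of $\mathfrak{sl}_2$ shows that this component is killed by an injective operator. Otherwise $\alpha$ is orthogonal to all roots, and the component is both symmetric and skew-symmetric in $i,j$. Either way it vanishes. This argument (Proposition~\ref{prop:comm}) takes less than a page and, to our knowledge, is new. It starts from the observation that a Cartan element in the kernel of $\alpha_k$ gives a degree one element commuting with the $k$-th copy of $\mathfrak{sl}_2$. That observation is familiar from \cite[Lemma 3.19]{GNW} and from the rank one reduction in \cite[\S 4]{GTLW}.

For the first step, \cite{GNW} quotes a theorem of S.~Levendorskii \cite{Le} and removes one of its relations by a long computation. We give instead a direct proof (Theorem~\ref{thm:min}). Its scheme is the one used by V.~Volkov and V.~Stukopin \cite[\S 4]{VS} for affine super Yangians of type $A$. In particular, the induction in Lemma~\ref{lem:mixed} is that of \cite[Lemma 4.12]{VS}, and its first nontrivial step is closely related to \cite[Proposition 2.39]{GNW}. We shorten the argument by conjugating with the Cartan currents rather than working with their logarithms. We also treat Serre relations of any degree without using a third node, as is necessary for general Cartan matrices. The remaining elementary verifications, in \S\ref{ss:cas} and \S\ref{ss:partI}, are essentially those of \cite{GNW} and are given in full.

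No result about Yangians is quoted in the proofs. We use only basic facts about Kac-Moody algebras from \cite{Ka}, each of which is stated where it is needed.

\section{The Yangian and its relations of low degree}

Algebras are associative and unital over $\C$, and $\{a,b\}=ab+ba$. Let $\g$ be a symmetrizable Kac-Moody algebra with indecomposable Cartan matrix $(a_{ij})_{i,j\in I}$, Cartan subalgebra $\h$, simple roots $\alpha_i$ and simple coroots $\alpha_i^\vee$. Fix a nondegenerate symmetric invariant form $(\ ,\ )$ on $\g$ and put $b_{ij}=(\alpha_i,\alpha_j)$, so that $a_{ij}=2b_{ij}/b_{ii}$. Choose Chevalley generators $x_i^\pm$ with $(x_i^+,x_i^-)=1$ and set $h_i=[x_i^+,x_i^-]$. Then $h_i=\frac12 b_{ii}\alpha_i^\vee$ and $\alpha_i(h)=(h_i,h)$ for $h\in\h$. We write $Q$ for the root lattice, $Q_+=\sum_i\Z_{\ge0}\alpha_i$, and $\hgt\colon Q\to\Z$ for the height.

Throughout the paper we assume that
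\begin{equation}\label{eq:hyp}
 |I|\ge 2\qquad\text{and}\qquad a_{ij}a_{ji}\ne4\quad\text{for all } i\ne j.
\end{equation}
Thus every node has a neighbor, and $b_{ii}b_{jj}\neq b_{ij}^2$ for $i\ne j$. Among the finite and affine types, \eqref{eq:hyp} excludes exactly $A_1$, $A_1^{(1)}$ and $A_2^{(2)}$; see the tables in \cite[\S4.8]{Ka}.

\begin{Definition}
The Yangian $Y=Y(\g)$ is generated by the vector space $\h$ and elements $x^\pm_{ir}$, $h_{ir}$ ($i\in I$, $r\ge0$), subject to the following relations, where $h,h'\in\h$:
{\allowdisplaybreaks
\begin{gather}
 h_{i0}=h_i,\qquad [h,h']=[h,h_{ir}]=0,\qquad [h,x^\pm_{ir}]=\pm\alpha_i(h)x^\pm_{ir},\label{Y0}\\
 [h_{ir},h_{js}]=0,\label{YHH}\\
 [x^+_{ir},x^-_{js}]=\delta_{ij}h_{i,r+s},\label{YPM}\\
 [h_{i,r+1},x^\pm_{js}]-[h_{ir},x^\pm_{j,s+1}]=\pm\tfrac12b_{ij}\{h_{ir},x^\pm_{js}\},\label{YHX}\\
 [x^\pm_{i,r+1},x^\pm_{js}]-[x^\pm_{ir},x^\pm_{j,s+1}]=\pm\tfrac12b_{ij}\{x^\pm_{ir},x^\pm_{js}\},\label{YXX}\\
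 \sum_{\sigma\in S_m}[x^\pm_{ir_{\sigma(1)}},[\,\cdots[x^\pm_{ir_{\sigma(m)}},x^\pm_{js}]\cdots]]=0\qquad(i\ne j,\ m=1-a_{ij}).\label{YS}
\end{gather}}
\end{Definition}

The deformation parameter has been set equal to $1$, as in \cite{GNW}. Since $\g$ is presented by the Chevalley and Serre relations \cite[Theorem 9.11]{Ka}, there is a homomorphism $\iota\colon U(\g)\to Y$ which is the identity on $\h$ and sends $x_i^\pm$ to $x^\pm_{i0}$. We usually omit $\iota$ from the notation. The algebra $Y=\bigoplus_{\gamma\in Q}Y_\gamma$ is graded by the weights of $\ad\h$. Put $t_i=h_{i1}-\frac12h_{i0}^2$. Relation \eqref{YHX} with $r=0$ says that
\begin{equation}\label{eq:t}
 [t_i,x^\pm_{js}]=\pm b_{ij}x^\pm_{j,s+1}.
\end{equation}
Together with \eqref{YPM}, this shows that $Y$ is generated by $\iota(\g)$ and the $t_i$.

\subsection{A criterion for homomorphisms}

The next theorem is a form of \cite[Theorem 2.13]{GNW}. We do not need the hypothesis made there that some $a_{ij}$ equals $-1$.

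\begin{Theorem}\label{thm:min}
Let $\varphi\colon U(\g)\to A$ be a homomorphism of algebras, and write $X^\pm_{i0}=\varphi(x_i^\pm)$ and $H_{i0}=\varphi(h_i)$. Suppose that $T_i,X^\pm_{i1}\in A$ commute with $\varphi(\h)$ in the case of $T_i$, and satisfy, for all $i,j\in I$,
\begin{gather}
 [T_i,X^\pm_{j0}]=\pm b_{ij}X^\pm_{j1},\label{M1}\\
 [X^+_{i1},X^-_{i0}]=T_i+\tfrac12H_{i0}^2,\label{M2}\\
 [X^\pm_{i1},X^\pm_{j0}]+[X^\pm_{j1},X^\pm_{i0}]=\pm\tfrac12b_{ij}\{X^\pm_{i0},X^\pm_{j0}\},\label{M3}\\
 [T_i,T_j]=0.\label{M4}
\end{gather}
Then there is a unique homomorphism $Y\to A$ whose composition with $\iota$ is $\varphi$ and which sends each $t_i$ to $T_i$.
\end{Theorem}

\subsection{Proof of Theorem \ref{thm:min}}

Uniqueness is clear. For existence, set $X^\pm_{ir}=(\pm b_{ii}^{-1}\ad T_i)^rX^\pm_{i0}$, which agrees with the given elements when $r=1$. The operators $\ad T_k$ commute with one another and with $\ad\varphi(\h)$, so
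\begin{equation}\label{eq:shift}
 [T_k,X^\pm_{ir}]=\pm b_{ki}X^\pm_{i,r+1},\qquad[\varphi(h),X^\pm_{ir}]=\pm\alpha_i(h)X^\pm_{ir}.
\end{equation}

It is convenient to record the indices $r$ as exponents. Let $X_i^\pm\colon\C[u]\to A$ be the linear map $u^r\mapsto X^\pm_{ir}$. More generally, fix nodes $i_1,\dots,i_p$ and signs $\ve_1,\dots,\ve_p$. Each ordering of $1,\dots,p$ gives a linear map $M\colon\C[u_1,\dots,u_p]\to A$, which sends $u_1^{r_1}\cdots u_p^{r_p}$ to the product of the $X^{\ve_a}_{i_ar_a}$ in that order. An \emph{expression} is a finite sum $\Phi$ of maps $f\mapsto M(qf)$, with $q$ a polynomial. We extend these maps coefficientwise to series in $z^{-1}$.

Expressions obey two rules. First, by \eqref{eq:shift} and the Leibniz rule,
\begin{equation}\label{rule1}
 [T_k,\Phi(f)]=\Phi\Bigl(\sum_a\ve_ab_{ki_a}u_a\cdot f\Bigr).
\end{equation}
Second, suppose that $G\in1+z^{-1}A[\![z^{-1}]\!]$ and $\psi_a\in\C[u][\![z^{-1}]\!]$ satisfy $GX^{\ve_a}_{i_a}(f)G^{-1}=X^{\ve_a}_{i_a}(\psi_af)$ for all $a$ and $f$. Since conjugation is multiplicative,
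\begin{equation}\label{rule2}
 G\,\Phi(f)\,G^{-1}=\Phi\bigl(\psi_1(u_1)\cdots\psi_p(u_p)f\bigr).
\end{equation}
The same holds with hypothesis and conclusion both taken modulo a power of $z^{-1}$.

Let $R(\Phi)$ be the algebra of polynomials $q$ such that $q\Ker\Phi\subset\Ker\Phi$. It contains the linear forms in \eqref{rule1} and the coefficients of the product $\psi_1(u_1)\cdots\psi_p(u_p)$ in \eqref{rule2}. If $\Phi(1)=0$, then $\Phi$ vanishes on $R(\Phi)$.

We need three families of expressions. The first two are
\begin{align*}
 P_{ij}(u^rv^s)&=[X^+_{ir},X^-_{js}],\\
 E^\pm_{ij}(u^rv^s)&=[X^\pm_{i,r+1},X^\pm_{js}]-[X^\pm_{ir},X^\pm_{j,s+1}]\mp\tfrac12b_{ij}\{X^\pm_{ir},X^\pm_{js}\}.
\end{align*}
For $i\neq j$, let $S^\pm_{ij}(u_1^{r_1}\cdots u_m^{r_m}v^s)$ be the left-hand side of \eqref{YS} with $x$ replaced by $X$. The relations of $\g$ give $P_{ij}(1)=S^\pm_{ij}(1)=0$ for $i\ne j$, and \eqref{M3} gives $E^\pm_{ij}(1)=0$ for all $i,j$.

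\begin{Lemma}\label{lem:off}
If $i\ne j$, then $P_{ij}=0$, $E^\pm_{ij}=0$ and $v\in R(S^\pm_{ij})$.
\end{Lemma}

\begin{proof}
Take $k=i$ and $k=j$ in \eqref{rule1}. Since $b_{ii}b_{jj}\ne b_{ij}^2$, the two resulting linear forms are independent. For $P_{ij}$ and $E^\pm_{ij}$ their span contains $u$ and $v$. For $S^\pm_{ij}$ it contains $u_1+\dots+u_m$ and $v$.
\end{proof}

We now bring in the Cartan currents. There are for the moment two candidates,
\[
 H^+_{jr}=[X^+_{jr},X^-_{j0}],\qquad H^-_{jr}=[X^+_{j0},X^-_{jr}],\qquad H_j^\pm(z)=1+\sum_{r\ge0}H^\pm_{jr}z^{-r-1}.
\]
All of these commute with $\varphi(\h)$, and $H^\pm_{j0}=H_{j0}$. Put
\[
 \psi_{ij}(u)=\frac{z-u+b_{ij}/2}{z-u-b_{ij}/2}\in\C[u][\![z^{-1}]\!],
\]
and note that, with $d=b_{ij}/2$,
\begin{equation}\label{eq:ratio}
 \frac{\psi_{ij}(u)}{\psi_{ij}(v)}=1+\frac{b_{ij}(u-v)}{(z-u-d)(z-v+d)}
 =1+b_{ij}(u-v)\sum_{p,q\ge0}\frac{(u+d)^p(v-d)^q}{z^{p+q+2}}.
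\end{equation}
The following lemma includes the usual passage to generating series.

\begin{Lemma}\label{lem:conj}
If $i\ne j$, then
\begin{equation}\label{eq:HX}
 [H^\pm_{j,r+1},X^\pm_{is}]-[H^\pm_{jr},X^\pm_{i,s+1}]=\pm\tfrac12b_{ij}\{H^\pm_{jr},X^\pm_{is}\}\qquad(r,s\ge0).
\end{equation}
For any $i$ and $j$, equal or not, \eqref{eq:HX} implies
\begin{equation}\label{eq:conj}
 H_j^\pm(z)\,X_i^\pm(f)\,H_j^\pm(z)^{-1}=X_i^\pm(\psi_{ij}^{\pm1}f).
\end{equation}
\end{Lemma}

\begin{proof}
For $i\neq j$, the derivation $\mp\ad X^\mp_{j0}$ sends $X^\pm_{jr}$ to $H^\pm_{jr}$, and kills $X^\pm_{is}$ by Lemma~\ref{lem:off}. Applying it to $E^\pm_{ji}(u^rv^s)=0$ gives \eqref{eq:HX}.

Now let $i,j$ be arbitrary, and write $G=H_j^\pm(z)$, $X=X_i^\pm$ and $d=b_{ij}/2$. Multiply \eqref{eq:HX} by $z^{-r-1}$, sum over $r$ and use $[H_{j0},X(f)]=\pm2dX(f)$. The result is $[G,X((z-u)f)]=\pm d\{G,X(f)\}$, that is,
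\[
 G\,X((z-u\mp d)f)=X((z-u\pm d)f)\,G.
\]
Replacing $f$ by $f/(z-u\mp d)$ gives \eqref{eq:conj}.
\end{proof}

\begin{Lemma}\label{lem:mixed}
For every $i\in I$, the map $P_{ii}$ vanishes on $(u-v)\C[u,v]$.
\end{Lemma}

\begin{proof}
Let $n\ge0$, and assume that $P_{ii}((u-v)f)=0$ for all $i$ and all $f$ of degree less than $n$. Then $P_{ii}(f)=f(1,1)H^+_{ir}$ for $f$ homogeneous of degree $r\le n$. In particular, $H^+_{ir}=H^-_{ir}$ for $r\le n$. Put $Z_i=P_{ii}((u-v)u^n)$. By \eqref{rule1} we have $[T_k,P_{ii}(f)]=b_{ki}P_{ii}((u-v)f)$. Hence
\begin{equation}\label{eq:Z}
 [T_k,H^+_{ir}]=0\quad(r<n),\qquad[T_k,H^+_{in}]=b_{ki}Z_i,
\end{equation}
and $P_{ii}((u-v)f)=f(1,1)Z_i$ for $f$ homogeneous of degree $n$. To complete the induction we must show that $Z_i=0$. For $n=0,1$ this follows from \eqref{eq:Z}, because $H_{i0}$ and $H^+_{i1}=T_i+\frac12H_{i0}^2$ commute with $T_i$.

Let $n\ge2$, and choose $j\ne i$ with $b_{ij}\ne0$. We compute modulo $z^{-n-2}$, so that $G=H_j^+(z)\equiv H_j^-(z)$. By Lemma~\ref{lem:conj}, \eqref{rule2} and \eqref{eq:ratio},
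\[
 GH^+_{i1}G^{-1}\equiv P_{ii}\bigl(u\,\psi_{ij}(u)/\psi_{ij}(v)\bigr)\equiv H^+_{i1}+nb_{ij}Z_i\,z^{-n-1}.
\]
Indeed, the terms of \eqref{eq:ratio} with $p+q+1<n$ contribute nothing, and each of the $n$ terms with $p+q+1=n$ contributes $b_{ij}Z_iz^{-n-1}$. On the other hand, $[G,H^+_{i1}]=[G,T_i]\equiv-b_{ij}Z_jz^{-n-1}$ by \eqref{eq:Z}, so
\[
 GH^+_{i1}G^{-1}\equiv H^+_{i1}-b_{ij}Z_j\,z^{-n-1}.
\]
Therefore $nZ_i+Z_j=0$. Exchanging $i$ and $j$ gives $nZ_j+Z_i=0$. Thus $(n^2-1)Z_i=0$, and $Z_i=0$.
\end{proof}

We may now write $H_{ir}=H^\pm_{ir}$ and $H_i(z)=H_i^\pm(z)$.

\begin{Lemma}\label{lem:sym}
If $b_{ij}\ne0$, then for either sign the coefficients of $\prod_{a=1}^m\psi_{ij}(u_a)^{\pm1}$ generate the algebra of symmetric polynomials in $u_1,\dots,u_m$.
\end{Lemma}

\begin{proof}
With $d=b_{ij}/2$, the coefficient of $z^{-r-1}$ in the logarithm of the product is $\pm\frac1{r+1}\sum_a\bigl((u_a+d)^{r+1}-(u_a-d)^{r+1}\bigr)$. This is $\pm b_{ij}\sum_au_a^r$ plus a linear combination of lower power sums, and the power sums generate the symmetric polynomials.
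\end{proof}

We can now check that $h\mapsto\varphi(h)$, $x^\pm_{ir}\mapsto X^\pm_{ir}$, $h_{ir}\mapsto H_{ir}$ respects the relations of $Y$. Relations \eqref{Y0} follow from \eqref{eq:shift}, and \eqref{YPM} follows from Lemmas~\ref{lem:off} and~\ref{lem:mixed}. Relations \eqref{YXX} and \eqref{YHX} for $i\ne j$ are contained in Lemmas~\ref{lem:off} and~\ref{lem:conj}. Four relations remain.

\smallskip
\emph{Relation \eqref{YXX} for $i=j$.}
Choose a neighbor $k$ of $i$ and apply \eqref{rule2} with $G=H_k(z)$. By Lemma~\ref{lem:sym}, $R(E^\pm_{ii})$ contains all symmetric polynomials, so $E^\pm_{ii}$ vanishes on them. Since $E^\pm_{ii}(u^rv^s)=E^\pm_{ii}(u^sv^r)$, we get $E^\pm_{ii}=0$.

\smallskip
\emph{Relation \eqref{YHX} for $i=j$.}
Let $F(r,s)$ be the left-hand side of \eqref{eq:HX} minus the right-hand side, for $j=i$. The derivation $\mp\ad X^\mp_{ip}$ sends $X^\pm_{ir}$ to $H_{i,r+p}$. Applying it to $E^\pm_{ii}(u^rv^s)=0$ gives
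\[
 F(r+p,s)+F(s+p,r)=0\qquad(p,r,s\ge0).
\]
The case $r=s$ shows that $F$ vanishes when its first argument is at least its second. The case $p=0$ shows that $F$ is skew-symmetric. So $F=0$, and \eqref{eq:conj} now holds for all $i,j$.

\smallskip
\emph{Relation \eqref{YHH}.}
By \eqref{rule2}, \eqref{eq:ratio} and Lemma~\ref{lem:mixed},
\[
 H_j(z)H_{ir}H_j(z)^{-1}=P_{ii}\bigl(u^r\psi_{ij}(u)/\psi_{ij}(v)\bigr)=P_{ii}(u^r)=H_{ir}.
\]

\emph{Relation \eqref{YS}.}
By \eqref{rule2} with $G=H_i(z)$, the algebra $R(S^\pm_{ij})$ contains the coefficients of $\psi_{ij}(v)^{\pm1}\prod_a\psi_{ii}(u_a)^{\pm1}$. It also contains $v$, by Lemma~\ref{lem:off}, and hence the coefficients of $\prod_a\psi_{ii}(u_a)^{\pm1}$. By Lemma~\ref{lem:sym}, it contains every polynomial which is symmetric in $u_1,\dots,u_m$, so $S^\pm_{ij}$ vanishes on these. Since $S^\pm_{ij}(f)$ is unchanged when the $u_a$ are permuted in $f$, we get $S^\pm_{ij}=0$.

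\smallskip
The resulting homomorphism sends $t_i$ to $H_{i1}-\frac12H_{i0}^2=T_i$. This proves Theorem~\ref{thm:min}. \qed

\section{The coproduct}

\subsection{The category \texorpdfstring{$\mathscr O$}{O} and a completion}\label{ss:comp}

A $Y$-module is in the category $\mathscr O$ if it is the direct sum of finite-dimensional $\h$-weight spaces and its weights lie in finitely many sets of the form $\lambda-Q_+$.

Grade the algebra $Y\otimes Y$ by the subspaces $\A_n=\bigoplus_{\hgt\gamma=n}Y\otimes Y_\gamma$, for $n\in\Z$. Let $\A$ be the algebra of formal series $\sum_{n\ge N}a_n$ with $a_n\in\A_n$ and $N\in\Z$ arbitrary. If $V_1$ and $V_2$ are in $\mathscr O$, then any given vector of $V_1\otimes V_2$ is killed by $\A_n$ for all large $n$. The action of $Y\otimes Y$ therefore extends to a homomorphism
\begin{equation}\label{eq:act}
 \A\longrightarrow\End_\C(V_1\otimes V_2).
\end{equation}
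For $y\in Y$ we write $\square y=y\otimes1+1\otimes y$. The map $\square$ preserves commutators.

\subsection{The half Casimir tensor}\label{ss:cas}

For $\alpha\in Q$, the form pairs $\g_{-\alpha}$ and $\g_\alpha$ nondegenerately \cite[Theorem 2.2]{Ka}. Let $\Omega_\alpha\in\g_{-\alpha}\otimes\g_\alpha$ be the canonical element of this pairing. Here $\g_0=\h$, and $\Omega_\alpha=0$ if $\g_\alpha=0$. Set
\[
 \Omega_+=\sum_{\alpha\in Q_+}\Omega_\alpha\in\A.
\]

\begin{Lemma}\label{lem:cas}
For $h\in\h$ and $i\in I$, we have
\[
 [\square h,\Omega_+]=0,\qquad[\square x_i^+,\Omega_+]=-x_i^+\otimes h_i,\qquad[\square x_i^-,\Omega_+]=h_i\otimes x_i^-.
\]
\end{Lemma}

\begin{proof}
The first identity is clear. For $x\in\g_\gamma$ and $\alpha\in Q$ we have
\[
 [1\otimes x,\Omega_\alpha]+[x\otimes1,\Omega_{\alpha+\gamma}]=0,
\]
because the pairing of the left-hand side with $a\otimes b\in\g_\alpha\otimes\g_{-\alpha-\gamma}$ is $([x,a],b)+(a,[x,b])=0$. After cancelling by this rule, we are left with
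\[
 [\square x_i^+,\Omega_+]=\sum_\beta[x_i^+\otimes1,\Omega_\beta],\qquad
 [\square x_i^-,\Omega_+]=\sum_\beta[1\otimes x_i^-,\Omega_\beta],
\]
where $\beta$ runs over $Q_+\setminus(\alpha_i+Q_+)$. If such a $\beta$ is nonzero, then $\beta-\alpha_i$ has coefficients of both signs. In that case $\Omega_{\beta-\alpha_i}=0$, and the terms indexed by $\beta$ vanish by the same rule. The terms with $\beta=0$ are $-x_i^+\otimes h_i$ and $h_i\otimes x_i^-$.
\end{proof}

\subsection{Statement of the main theorem}

\begin{Theorem}[{\cite[Theorem 4.9]{GNW}}]\label{thm:main}
Let $\g$ be of finite type other than $A_1$, or of affine type other than $A_1^{(1)}$ and $A_2^{(2)}$. There is a unique algebra homomorphism $\Delta\colon Y(\g)\to\A$ such that, for $h\in\h$ and $i\in I$,
\begin{equation}\label{eq:Delta}
\begin{gathered}
 \Delta(h)=\square h,\qquad\Delta(x^\pm_{i0})=\square x^\pm_{i0},\\
 \Delta(h_{i1})=\square h_{i1}+h_i\otimes h_i+[h_i\otimes1,\Omega_+].
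\end{gathered}
\end{equation}
Consequently, for all $V_1,V_2$ in the category $\mathscr O$, the same formulas define an algebra homomorphism $Y(\g)\to\End_\C(V_1\otimes V_2)$.
\end{Theorem}

\begin{Remark}
The map $\sum a_n\mapsto\sum a_nu^n$ embeds $\A$ in $(Y\otimes Y)(\!(u)\!)$. Composing $\Delta$ with it gives the parameter dependent coproduct of \cite[Theorem 6.2]{GNW}, which therefore needs no separate proof.
\end{Remark}

The last assertion of the theorem follows from the first by \eqref{eq:act}. To prove the first, we apply Theorem~\ref{thm:min} with $A=\A$, with $\varphi(x)=\square x$ for $x\in\g$, and with
\begin{gather*}
 T_i=\square t_i+[h_i\otimes1,\Omega_+]=\square t_i-[1\otimes h_i,\Omega_+],\\
 X^+_{i1}=\square x^+_{i1}-[1\otimes x_i^+,\Omega_+],\qquad X^-_{i1}=\square x^-_{i1}+[x_i^-\otimes1,\Omega_+].
\end{gather*}
Clearly $T_i$ commutes with $\varphi(\h)$, and $T_i+\frac12(\square h_i)^2$ is the value prescribed for $\Delta(h_{i1})$. It remains to check \eqref{M1}--\eqref{M4}.

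\subsection{Proof of Theorem \ref{thm:main}, Part I}\label{ss:partI}

Relations \eqref{M1}--\eqref{M3} follow from Lemma~\ref{lem:cas} and the Jacobi identity in the form
\[
 [[a,\Omega_+],\square x]=[[a,\square x],\Omega_+]-[a,[\square x,\Omega_+]].
\]
For \eqref{M1}, we use \eqref{eq:t} and obtain
\begin{align*}
 [T_i,\square x_j^+]&=b_{ij}\square x^+_{j1}-b_{ij}[1\otimes x_j^+,\Omega_+]-[1\otimes h_i,x_j^+\otimes h_j]=b_{ij}X^+_{j1},\\
 [T_i,\square x_j^-]&=-b_{ij}\square x^-_{j1}-b_{ij}[x_j^-\otimes1,\Omega_+]-[h_i\otimes1,h_j\otimes x_j^-]=-b_{ij}X^-_{j1}.
\end{align*}
For \eqref{M2}, we have
\[
 [X^+_{i1},\square x_i^-]=\square h_{i1}-[1\otimes h_i,\Omega_+]+[1\otimes x_i^+,h_i\otimes x_i^-]=T_i+\tfrac12(\square h_i)^2.
\]
For \eqref{M3}, we have
\begin{align*}
 [X^+_{i1},\square x_j^+]&=\square[x^+_{i1},x_j^+]-[1\otimes[x_i^+,x_j^+],\Omega_+]+b_{ij}\,x_j^+\otimes x_i^+,\\
 [X^-_{i1},\square x_j^-]&=\square[x^-_{i1},x_j^-]+[[x_i^-,x_j^-]\otimes1,\Omega_+]-b_{ij}\,x_i^-\otimes x_j^-.
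\end{align*}
Add to each line the same line with $i$ and $j$ exchanged. The terms containing $\Omega_+$ cancel, and by \eqref{YXX} the sum is
\[
 \pm\tfrac12b_{ij}\bigl(\square\{x_i^\pm,x_j^\pm\}+2x_i^\pm\otimes x_j^\pm+2x_j^\pm\otimes x_i^\pm\bigr)=\pm\tfrac12b_{ij}\{\square x_i^\pm,\square x_j^\pm\}.
\]

\subsection{Proof of Theorem \ref{thm:main}, Part II}

For $k\in I$, let $e_k$ and $f_k$ denote the operators $\ad x_k^+$ and $\ad x_k^-$ on $Y$.

\begin{Lemma}\label{lem:inj}
If $\alpha\in Q$ and $\alpha(\alpha_k^\vee)>0$, then $e_k\otimes f_k$ is injective on $Y_{-\alpha}\otimes Y_\alpha$.
\end{Lemma}

\begin{proof}
The derivations $e_k$ and $f_k$ are locally nilpotent on $\iota(\g)$ \cite[Lemma 3.5]{Ka}. Their cubes kill each $t_j$, since \eqref{eq:t} and \eqref{YXX} give
\[
 [x_k^\pm,t_j]=\mp b_{jk}x^\pm_{k1},\qquad[x_k^\pm,x^\pm_{k1}]=\mp\tfrac12b_{kk}(x_k^\pm)^2.
\]
They are therefore locally nilpotent on $Y$. It follows that $Y$ is a direct sum of finite-dimensional modules over the $k$-th copy of $\mathfrak{sl}_2$ \cite[Proposition 3.6(a)]{Ka}. In such a module, $e_k$ is injective on negative weight spaces and $f_k$ is injective on positive ones.
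\end{proof}

\begin{Proposition}\label{prop:comm}
If $\g$ is of finite or affine type, then $[T_i,T_j]=0$ for all $i,j\in I$.
\end{Proposition}

\begin{proof}
Let $\h'\subset\h$ be the subspace with basis $\{h_i\}_{i\in I}$. Extend $h_i\mapsto t_i$ and $h_i\mapsto T_i$ to linear maps $t$ and $T$ on $\h'$, so that
\[
 T(h)=\square t(h)-\sum_{\alpha\in Q_+}\alpha(h)\Omega_\alpha.
\]
The commutator $C(h,h')=[T(h),T(h')]$ is the sum over $\alpha\in Q_+$ of the components
\begin{equation}\label{eq:C}
\begin{split}
 C_\alpha(h,h')={}&\alpha(h)[\square t(h'),\Omega_\alpha]-\alpha(h')[\square t(h),\Omega_\alpha]\\
 &+\sum_{\substack{\beta,\gamma\in Q_+\\ \beta+\gamma=\alpha}}\beta(h)\gamma(h')[\Omega_\beta,\Omega_\gamma].
\end{split}
\end{equation}
Each $C_\alpha$ is a skew-symmetric bilinear map $\h'\times\h'\to Y_{-\alpha}\otimes Y_\alpha$. Put $C_\alpha=0$ for $\alpha\notin Q_+$. Suppose that $C\ne0$, and choose $\alpha$ of least height with $C_\alpha\ne0$.

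\smallskip
\emph{Case 1: $\alpha(\alpha_k^\vee)>0$ for some $k$.}
Let $h,h'\in\h'$ with $\alpha_k(h)=0$. By \eqref{M1} and \eqref{M2},
\[
 [\square x_k^-,[\square x_k^+,T(h')]]=\alpha_k(h')\bigl(T_k+\tfrac12(\square h_k)^2\bigr).
\]
By \eqref{M1}, $T(h)$ commutes with $\square x_k^\pm$, and it also commutes with $\square h_k$. Applying $\ad T(h)$ to the last equation therefore gives
\[
 [\square x_k^-,[\square x_k^+,C(h,h')]]=\alpha_k(h')\,C(h,h_k).
\]
Put $\beta=\alpha-\alpha_k$ and take the component in $Y_{-\beta}\otimes Y_\beta$:
\begin{multline*}
 (e_k\otimes f_k)C_\alpha(h,h')+(f_ke_k\otimes1+1\otimes f_ke_k)C_\beta(h,h')\\
 +(f_k\otimes e_k)C_{\beta-\alpha_k}(h,h')=\alpha_k(h')\,C_\beta(h,h_k).
\end{multline*}
By the choice of $\alpha$, every term other than the first is zero. So $C_\alpha(h,h')=0$ by Lemma~\ref{lem:inj}. Thus the radical of the skew-symmetric map $C_\alpha$ contains a hyperplane of $\h'$. This forces $C_\alpha=0$, a contradiction.

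\smallskip
\emph{Case 2: $\alpha(\alpha_k^\vee)\le0$ for all $k$.}
For a Cartan matrix of finite or affine type, a vector $(n_j)$ with all $n_j\ge0$ and all $\sum_ja_{kj}n_j\le0$ lies in the kernel of the matrix \cite[Theorem 4.3]{Ka}. Hence $\alpha$ vanishes on $\h'$. The first two terms of \eqref{eq:C} are then zero, and $\gamma(h')=-\beta(h')$ in the sum, so
\[
 C_\alpha(h,h')=-\sum_{\beta+\gamma=\alpha}\beta(h)\beta(h')[\Omega_\beta,\Omega_\gamma].
\]
This is symmetric in $h$ and $h'$. As it is also skew-symmetric, $C_\alpha=0$, again a contradiction.
\end{proof}

This is \eqref{M4}, and the proof of Theorem~\ref{thm:main} is complete.

\begin{Remark}
The assumption that $\g$ is of finite or affine type was used only in Case 2. For any $\g$ satisfying \eqref{eq:hyp}, the argument shows that \eqref{eq:Delta} defines a homomorphism if and only if $C_\alpha=0$ for those $\alpha\in Q_+$ with $\alpha(\alpha_k^\vee)\le0$ for all $k$ and $\alpha|_{\h'}\neq0$. We make no claim about these components in indefinite type.
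\end{Remark}

\end{document}
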